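# Superlinear convergence in black-box nonsmooth minimization, counting every oracle call

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is an old question whether a black-box method for nonsmooth minimization can converge superlinearly when null steps are counted. In several variables this was known for sharp problems with known optimal value, and for finite maxima with an oracle for derivatives of the active piece. We give two methods that reach accuracy ε in O(log log(1/ε)) calls. The first uses values and subgradients and solves only convex subproblems. It covers the standard nondegenerate composite problems, including eigenvalue optimization, with O(n²) calls per superlinear step. The second uses values only and works for every continuous semialgebraic or semianalytic function. It needs no convexity, Lipschitz continuity, nondegeneracy or isolated minimizer, and its dependence on ε is optimal.

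## 1. Introduction

We minimize a function f of n variables, known only through an oracle. Let f* be the (local) minimum value. For 0 < ε < 1/e, let T(ε) be the total number of calls until a point with f ≤ f* + ε has been queried.

For general Lipschitz convex functions in fixed dimension, the worst-case order of T(ε) is log(1/ε) [NY]. Superlinear convergence on structured nonsmooth functions, without access to their structure, is the "wondrous grail" of [MS2].

### Best previous results

- Lemaréchal and Mifflin [LM] obtained superlinear convergence for n = 1.
- The VU-algorithm of Mifflin and Sagastizábal [MS1] is superlinear in its *serious* steps. The analysis does not count null steps.
- Lewis and Wylie [LW] obtain local multistep quadratic convergence for nondegenerate finite maxima. They need Hessians, the number of active pieces, and a starting point in each piece.
- Charisopoulos and Davis [CD] obtain superlinear convergence from subgradients for semismooth functions with *sharp* growth. They need f*, and ask for a variant that does not.
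- Gebken and Ulbrich [GU1, GU2] allow a unique minimizer with growth of any order p, given derivatives of an active piece up to order at least p. Their rate counts all calls for finite maxima. For other lower-C² functions, such as the largest eigenvalue, it counts only serious steps.
- With a first-order oracle and quadratic growth, the known rates are linear or nearly linear [DJ, ZS]. In particular, Davis and Jiang [DJ] need polylog(1/ε) calls on Shapiro's decomposable class [Sh].

### New results

**Setting A.** Let f: ℝⁿ → ℝ be continuous. The oracle returns f(y) and a vector g(y), typically an arbitrary Clarke subgradient. Fix x̂, and put f* = f(x̂) and X* = {f = f*}. Assume there are α ∈ [1,2], γ ∈ (0,1], L > 0 and a neighborhood U of x̂ with the following properties.

**(A1)** For y ∈ U, we have ‖g(y)‖ ≤ L and dist(y,X*)^α ≤ L(f(y) − f*).

**(A2)** For each x̄ ∈ X* ∩ U there is a symmetric matrix B̄ with ½I ⪯ B̄ ⪯ I such that, for y ∈ U,

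$$|f(y)-f^*-\langle g(y),\bar B(y-\bar x)\rangle|\le L\|y-\bar x\|^{\gamma}\big(f(y)-f^*+\|y-\bar x\|^{\alpha}\big).$$

Condition (A2) is an approximate Euler identity. For |y₁| + y₂² it is exact with B̄ = diag(1,½).

**Theorem A.** *Assume (A1)–(A2). Suppose a base method is available whose iterates converge to x̂, however slowly. There is a deterministic algorithm, given only α, γ and the base method, with*

$$T(\varepsilon)\le C\,n^2\gamma^{-2}\ln\ln(1/\varepsilon)+N_0 .$$

*Here C is absolute and N₀ does not depend on ε. Its subproblems are convex, with O(n²) variables, O(n²/γ) linear inequalities and two n×n linear matrix inequalities. A variant that is not given α or γ still has T(ε) = O(log log(1/ε)).*

Section 4 verifies the assumptions, with α = 2 and γ = 1, for decomposable functions under strict complementarity and second-order sufficiency. These include finite maxima and largest-eigenvalue functions.

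The assumptions of [CD] give the case α = 1, B̄ = I. Thus their superlinear rate is attainable without f*, given any convergent base method. For convex f one may use uᵢ₊₁ = uᵢ − g(uᵢ)/(i·max{1,‖g(uᵢ)‖}), which converges to a minimizer if one exists [AIS]. The whole method then has no parameters.

**Setting B.** Let Ω ⊂ ℝⁿ be a closed ball or box with nonempty interior, and let f: Ω → ℝ be continuous. Put f* = min f and X* = argmin f. The oracle returns only f(y). We assume the following.

**(B1)** There are β ∈ (0,1] and L > 0 such that, on Ω,

$$\operatorname{dist}(y,X^*)\le L(f(y)-f^*)^{\beta},\qquad f(y)-f^*\le L\operatorname{dist}(y,X^*)^{\beta}.$$

**(B2)** For each x̄ ∈ X* there is a C^∞ function Φ near (x̄,f*), with nonzero Taylor series at that point, such that Φ(y,f(y)) = 0 for y ∈ Ω near x̄.

**Theorem B.** *There is a deterministic algorithm, whose only inputs are Ω and a point a₀ ∈ ℝⁿ, with T(ε) = O(log log(1/ε)) in each of these cases:*

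1. *f has a semianalytic graph (for example, f is semialgebraic), and a₀ is arbitrary;*
2. *(B1)–(B2) hold, X\* is convex, and a₀ is arbitrary;*
3. *(B1)–(B2) hold, and a₀ lies outside a Lebesgue null set depending on f.*

Equivalently, the best error after N evaluations is at most exp(−e^{cN}) for some c > 0 and all large N. Section 7 shows that this form of the rate cannot be improved.

**Scope.** These are asymptotic oracle bounds for each fixed f. We do not bound N₀, or the constant in Theorem B, uniformly in f. Unlike the bounds of [DJ], ours depend on n. The subproblems of Theorem B are explicit but large and nonconvex, and we make no claim about their running time. Condition (B2) asks for more smoothness of the pieces than [GU1] does.

### The idea

We adapt the mechanism of the q-order regularized proximal Newton method of Liu, Pan and Qian [LPQ], which builds on [NP, YZS]. There, regularization bounds the step in terms of the distance to the solution set. A Hölderian error bound then turns a model error of higher order into superlinear convergence, with no nonsingularity assumption.

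A nonsmooth black box offers no Taylor model. We replace it by an unknown *linear relation* that the oracle's answers satisfy to higher order. This is the Euler identity in Theorem A, and a Taylor polynomial of Φ in Theorem B. Each trial point either makes superlinear progress or gives a substantially new linear condition on that relation. The latter can happen only boundedly often.

The count uses the determinant argument from linear bandits [APS], and resembles the rank argument in [CD]. The model in Theorem B is related to the Christoffel–Darboux approximation of graphs in [MPWHL]. Prescribed superlinear tolerances also appear in [GU1].

## 2. Counting and restarting

Given vectors φ₁, φ₂, … in ℝ^D, put $M_k=I+\sum_{i<k}\phi_i\phi_i^{\top}$. By Cauchy–Schwarz, for all p and φ,

$$\langle p,\phi\rangle^2\le\Big(\|p\|^2+\sum_{i<k}\langle p,\phi_i\rangle^2\Big)\,\phi^{\top}M_k^{-1}\phi.\tag{1}$$

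**Lemma 1.** *Let τ > 0 and let ℓ ≥ 1 be an integer. Suppose that $\|\phi_k\|\le\tau^{\ell}$ and $\phi_k^{\top}M_k^{-1}\phi_k\ge\tau^2$ for k = 1,…,N. Then N < (ℓ+1)D.*

*Proof.* Otherwise we may assume N = (ℓ+1)D. The rank-one determinant formula and the AM–GM inequality for eigenvalues give

$$(1+\tau^2)^N\le\det M_{N+1}\le(1+N\tau^{2\ell}/D)^D.$$

Hence $(1+\tau^2)^{\ell+1}\le1+(\ell+1)\tau^{2\ell}$, contradicting the binomial theorem. ∎

Both algorithms consist of *runs*. A run has a parameter π from a countable set. The parameter fixes numbers ε₀ ∈ (0,1) and σ > 0, and a routine Step(x,ε) that makes at most N calls and either returns a queried point or fails. From a starting point x₀ the run computes

$$x_{j+1}=\mathrm{Step}(x_j,\varepsilon_j),\qquad \varepsilon_{j+1}=\varepsilon_j^{1+\sigma}.$$

Call the run *valid* if no step fails and f(xⱼ) ≤ f* + εⱼ for all j ≥ 1.

We also use a base sequence (uᵢ) with f(uᵢ) → f* and f(uᵢ) ≥ f* for large i. By repeating terms, we may assume that each new term, together with its value, costs at most one call.

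**Restart scheme.** Fix a list π₁, π₂, … in which every parameter occurs infinitely often. Run k uses πₖ and a starting point computed with finitely many calls. After its j-th step, abandon it and begin run k+1 if that step failed, or if

$$f(u_{k+j})<f(x_i)-\varepsilon_i\quad\text{for some }1\le i\le j.$$

**Lemma 2.** *Suppose there is a parameter π such that run k is valid whenever πₖ = π and k is large. Then some run is never abandoned, and that run is valid. With its N and σ,*

$$T(\varepsilon)\le N_0+\frac{N+1}{\ln(1+\sigma)}\ln\ln(1/\varepsilon).$$

*Proof.* An invalid run is abandoned after finitely many steps, because f(uᵢ) → f*. A valid run with large k is never abandoned, because $f(u_{k+j})\ge f^*$. So there is a last run, and it is valid. Each of its steps after the first costs at most N+1 calls, and ln(1/εⱼ) = (1+σ)ʲ ln(1/ε₀). The finitely many earlier calls are absorbed in N₀. ∎

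## 3. Proof of Theorem A

Choose q > 1 and an integer s ≥ 1 such that σ = 1/s satisfies

$$1+\sigma<q/\alpha,\qquad 1+3\sigma<(\alpha+\gamma)/q.\tag{2}$$

For example, q = α + γ/2 and s = ⌈16/γ⌉ work, since then q/α − 1 ≥ γ/4 and (α+γ)/q − 1 ≥ γ/5. The regularization order q thus lies between the growth order α and the order α+γ of the Euler identity.

Let θ = (v,b,B) range over ℝ × ℝⁿ × Symₙ, with the Frobenius norm on matrices. This space has dimension D = (n+1)(n+2)/2. Put N = (s+5)D.

**Step A(x,ε).** For each point yᵢ already queried in this step, define

$$w_i=|f(y_i)-f(x)|+\varepsilon,\qquad R_i(\theta)=\frac{f(y_i)-v-\langle g(y_i),\,B(y_i-x)-b\rangle}{\varepsilon^{3\sigma}w_i}.$$

Each Rᵢ is affine in θ. For k = 1,…,N do the following.

1. Find a solution θₖ = (vₖ,bₖ,Bₖ) of the convex problem
$$\min\ v+\|b\|^q\quad\text{s.t.}\quad v\ge f(x)-\varepsilon,\quad \tfrac12I\preceq B\preceq I,\quad |R_i(\theta)|\le1\ \ (i<k).$$
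Fail if it is infeasible.
2. Query yₖ = x + Bₖ⁻¹bₖ.
3. If f(yₖ) ≤ vₖ + ½ε^{1+σ}, return yₖ. Otherwise this is a null step.

Fail after N null steps. A feasible subproblem has a solution because its sublevel sets are compact.

**Proposition 3.** *There are ρ, ε̄ > 0 with the following property. If ‖x − x̂‖ ≤ ρ, 0 < ε ≤ ε̄ and f(x) − f\* ≤ ε, then Step A returns a point y with*

$$f(y)-f^*\le\varepsilon^{1+\sigma},\qquad\|y-x\|\le4\varepsilon^{1/q}.$$

*Proof.* Choose ρ so that U contains the closed ball of radius 2ρ about x̂. Throughout, ε is sufficiently small, uniformly in x. Let x̄ be a nearest point of X* to x. Then x̄ ∈ U, and (A1) and (2) give

$$\|\bar x-x\|^q\le(L\varepsilon)^{q/\alpha}\le\tfrac12\varepsilon^{1+\sigma}.$$

Put θ̄ = (f*, B̄(x̄−x), B̄), with B̄ from (A2).

*The point θ̄ stays feasible.* It is feasible for k = 1. Suppose it is feasible in subproblem k. Then

$$v_k+\|b_k\|^q\le f^*+\|\bar x-x\|^q\le f^*+\tfrac12\varepsilon^{1+\sigma}.\tag{3}$$

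Also vₖ ≥ f(x) − ε ≥ f* − ε. Therefore

$$|v_k-f^*|\le\varepsilon,\quad|v_k-f(x)|\le\varepsilon,\quad\|b_k\|^q\le2\varepsilon,\quad\|y_k-x\|\le4\varepsilon^{1/q}.\tag{4}$$

In particular yₖ ∈ U and ‖yₖ − x̄‖ ≤ 5ε^{1/q}.

The numerator of Rₖ(θ̄) is the expression bounded in (A2). Since f(yₖ) − f* ≤ wₖ, ε ≤ wₖ and α < q, its absolute value is at most

$$5L\varepsilon^{\gamma/q}\big(w_k+25\varepsilon^{\alpha/q}\big)\le130L\,\varepsilon^{(\alpha+\gamma)/q-1}w_k\le\varepsilon^{3\sigma}w_k.$$

The last inequality uses (2). Thus |Rₖ(θ̄)| ≤ 1, which completes the induction.

By (3) and (4), any returned point satisfies both conclusions. It remains to exclude N null steps.

*Counting null steps.* Suppose step k is null, so that Δ := f(yₖ) − vₖ > ½ε^{1+σ}. By (4),

$$w_k\le\Delta+2\varepsilon\le5\varepsilon^{-\sigma}\Delta.$$

Since Bₖ(yₖ − x) = bₖ, the subgradient term in Rₖ(θₖ) vanishes. With τ = ε^{−σ} we obtain

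$$R_k(\theta_k)=\frac{\Delta}{\varepsilon^{3\sigma}w_k}\ge\frac{\tau^2}5.$$

Let φᵢ be the gradient of the affine function Rᵢ. Then

$$\|\phi_i\|\le(1+2L)\varepsilon^{-1-3\sigma}\le\tau^{s+4}.$$

Put p = θₖ − θ̄, so that ⟨p,φᵢ⟩ = Rᵢ(θₖ) − Rᵢ(θ̄). Hence |⟨p,φᵢ⟩| ≤ 2 for i < k, while ⟨p,φₖ⟩ ≥ τ²/5 − 1. Also ‖p‖² ≤ n, by (4) and ‖Bₖ − B̄‖² ≤ n/4. Now (1) gives

$$\phi_k^{\top}M_k^{-1}\phi_k\ge\frac{(\tau^2/5-1)^2}{n+4N}\ge\tau^2.$$

By Lemma 1 with ℓ = s+4, there are fewer than N null steps. ∎

*Proof of Theorem A.* Use the restart scheme with parameter ε₀ ∈ {1/2, 1/4, …}. Let (uᵢ) come from the base method, and start run k at uₖ. By continuity and (A1), this is an admissible base sequence.

Take ε₀ ≤ ε̄ so small that $4\sum_j\varepsilon_j^{1/q}\le\rho/2$. For large k we have ‖uₖ − x̂‖ ≤ ρ/2 and f(uₖ) − f* ≤ ε₀. By induction, Proposition 3 applies at every step of such a run, so the run is valid. Lemma 2 gives the bound, because

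$$\frac{N+1}{\ln(1+1/s)}\le(s+1)(N+1)=O(n^2\gamma^{-2}).$$

If α and γ are unknown, include a rational q > 1 and an integer s ≥ 1 in the parameter. Some such pair satisfies (2), so Lemma 2 applies again. ∎

## 4. Functions covered by Theorem A

**Proposition 4.** *Suppose that f = f₀ + H∘c near x̂. Here f₀ and c: ℝⁿ → ℝᵐ have Lipschitz second derivatives, c(x̂) = 0, and H is Lipschitz and positively homogeneous. Suppose that for some κ > 0,*

$$f(y)-f^*\ge\kappa\big(\|c(y)\|+\|y-\hat x\|^2\big)\quad\text{near }\hat x.\tag{5}$$

*Then (A1)–(A2) hold with α = 2 and γ = 1, for any choice of Clarke subgradients g(y).*

*Proof.* Condition (A1) is immediate, and x̂ is isolated in X*. Put ψ = (f₀ − f*, c) and S = ker Dc(x̂). For e ∈ S we have

$$f(\hat x+te)=f^*+t\langle\nabla f_0(\hat x),e\rangle+O(t^2).$$

Since x̂ is a local minimizer, Dψ(x̂) vanishes on S.

Write e = y − x̂, and let e⊥ be its projection onto S^⊥. Define B̄e = ½(e + e⊥), so that ½I ⪯ B̄ ⪯ I. Taylor expansion gives

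$$\psi(y)=D\psi(\hat x)e_\perp+\tfrac12D^2\psi(\hat x)[e,e]+O(\|e\|^3),$$

$$D\psi(y)\bar Be=D\psi(\hat x)e_\perp+\tfrac12D^2\psi(\hat x)[e,e+e_\perp]+O(\|e\|^3).$$

Moreover ‖e⊥‖ = O(‖Dc(x̂)e‖) = O(‖c(y)‖ + ‖e‖²). By (5),

$$D\psi(y)\bar Be-\psi(y)=O\big(\|e\|\,(f(y)-f^*)\big).$$

Clarke's chain rule gives g(y) = Dψ(y)ᵀ(1,ξ) for some ξ ∈ ∂H(c(y)), and these ξ are bounded. Euler's identity ⟨ξ,u⟩ = H(u) holds for all ξ ∈ ∂H(u). Indeed, it holds for gradients and passes to limits and convex combinations. Hence

$$\langle g(y),\bar Be\rangle-(f(y)-f^*)=\langle(1,\xi),\,D\psi(y)\bar Be-\psi(y)\rangle,$$

and (A2) follows. ∎

For convex H, these compositions form the decomposable class of [Sh]. It contains finite maxima of smooth functions and the largest eigenvalue of a smooth symmetric matrix function.

In that case (5) follows from the usual optimality conditions. Strict complementarity provides ξ̄ ∈ ri ∂H(0) with ∇f₀(x̂) + Dc(x̂)ᵀξ̄ = 0. Let Π be the orthogonal projection onto the span of ∂H(0) − ξ̄. Replace

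$$(f_0,\,H,\,c)\quad\text{by}\quad(f_0+\langle\bar\xi,c\rangle,\ H-\langle\bar\xi,\cdot\rangle,\ \Pi c).$$

This leaves f unchanged. Now ∇f₀(x̂) = 0, and H(c(y)) ≥ 2κ′‖c(y)‖ for some κ′ > 0.

Second-order sufficiency says that ∇²f₀(x̂) is positive definite on ker Dc(x̂). So f₀ + K‖c‖² has a positive definite Hessian at x̂ for large K. Since κ′‖c‖ ≥ K‖c‖² near x̂, we obtain (5). No linear independence condition is needed.

## 5. Proof of Theorem B under (B1)–(B2)

We use two facts. A small regularization term singles out one minimizer x̄. Close to x̄ there is then a point at which Φ rules out all nearby values noticeably above f*.

### Selecting a minimizer

For a ∈ ℝⁿ put h(y) = ‖y − a‖². Call a *good* if there are x̄ ∈ X* and Λ > 0 with

$$\|y-\bar x\|^2\le\Lambda\,(h(y)-h(\bar x))\quad\text{for all }y\in X^*.\tag{6}$$

**Lemma 5.** *(a) Almost every a is good. If X\* is convex, every a is good. If X\* is subanalytic, the good points contain a nonempty open set.*

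*(b) If a is good, there is C such that, for μ ∈ (0,1] and y ∈ Ω,*

$$f(y)+\mu h(y)\le f^*+\mu h(\bar x)+2\mu^2\quad\Longrightarrow\quad\|y-\bar x\|\le C\mu^{\beta/2}.\tag{7}$$

*Proof.* (a) The function $\chi(a)=\max_{y\in X^*}(2\langle a,y\rangle-\|y\|^2)$ is convex and Lipschitz. By Alexandrov's theorem it has a second-order expansion at almost every a. At such a point, let x̄ attain the maximum, so that ∇χ(a) = 2x̄. For some Λ > 0, all u and all y ∈ X*,

$$2\langle a+u,y\rangle-\|y\|^2\le\chi(a+u)\le\chi(a)+2\langle\bar x,u\rangle+\Lambda\|u\|^2.$$

The second inequality follows from the expansion for small u, and from Lipschitz continuity for the other u. Rearranging gives h(y) − h(x̄) ≥ 2⟨u, y−x̄⟩ − Λ‖u‖². Taking u = (y−x̄)/Λ proves (6).

If X* is convex, (6) holds with Λ = 1 for the projection x̄ of a onto X*.

If the compact set X* is subanalytic, the set of good points is definable in the o-minimal structure ℝ_an. It has positive measure, so by cell decomposition it has an interior point [DM].

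(b) Since h is bounded on Ω, we have f(y) − f* ≤ Cμ. By (B1), some y′ ∈ X* satisfies ‖y − y′‖ ≤ Cμ^β. Also h(y) − h(x̄) ≤ 2μ, so h(y′) − h(x̄) ≤ Cμ^β. Now apply (6) to y′. ∎

### A test point

**Lemma 6.** *Let x̄ and Φ be as in (B2). There are e ∈ Ω − x̄ and integers r, K ≥ 1 with the following property. For each integer d > K, let P be the Taylor polynomial of Φ at (x̄,f\*) of degree d−1. Then there is t₀ > 0 such that, for all small δ > 0,*

$$|P(\bar x+\delta^re,\ f^*+t)|\ge\delta^K\qquad(\delta\le t\le t_0).$$

The point is that K does not depend on d.

*Proof.* Write the Taylor series of Φ(x̄+u, f*+t) as $\sum_{k,l}\Phi_{kl}(u)t^l$, where $\Phi_{kl}$ is a homogeneous polynomial of degree k. Let (i,j) be the lexicographically first pair with $\Phi_{ij}\ne0$. Since Ω has nonempty interior, there is e ∈ Ω − x̄ with $c_0=\Phi_{ij}(e)\ne0$.

Put r = j+1 and K = (i+1)(j+1). For d > K > i+j,

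$$P(\bar x+se,f^*+t)=s^i\big(t^j(c_0+O(t))+O(s)\big).$$

Take s = δʳ and δ ≤ t ≤ t₀, with t₀ small. The absolute value is then at least

$$\delta^{ir}\big(\tfrac12|c_0|\delta^j-C\delta^{j+1}\big).$$

For small δ this is at least $\delta^{ir+j+1}=\delta^K$. ∎

### The step

Fix a point a and an integer q ≥ 2. Put d = q³ and $D=\binom{n+d}{n+1}$.

**Step B(x,ε).** Set

$$Z=\{y\in\Omega:\|y-x\|\le\varepsilon^q\},\qquad J=[f(x)-\varepsilon,\ f(x)+\varepsilon],$$

$$\mu=\varepsilon^{q^2},\qquad\tau=\varepsilon^{-d/2}.$$

Thus the regularization weight μ is the q-th power of the radius of Z.

Let φ(y,t) ∈ ℝ^D list all monomials of degree less than d in (y−x, t−f(x)), each multiplied by $D^{-1/2}\varepsilon^{-d}$. On Z × J we have ‖φ‖ ≤ τ².

For k = 1,…,3D do the following, with Mₖ as in Section 2.

1. Call t ∈ J *plausible at y* if $\phi(y,t)^{\top}M_k^{-1}\phi(y,t)<\tau^2$. Let mₖ(y) be the supremum of the plausible values at y, or f(x) − ε if there are none.
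2. Query a minimizer yₖ of mₖ + μh over Z.
3. If f(yₖ) ∉ J, fail. If f(yₖ) is plausible at yₖ, return yₖ. Otherwise set φₖ = φ(yₖ,f(yₖ)) and continue.

Plausibility is an open condition in y. Hence mₖ is lower semicontinuous and yₖ exists. By Lemma 1 with ℓ = 2, the routine returns or fails within 3D calls.

**Proposition 7.** *Let a be good, with x̄ as in (6), and let K be as in Lemma 6. Suppose q > max{4/β, 4K}. For all sufficiently small ε, if x ∈ Ω and ‖x − x̄‖ ≤ ½ε^q, then Step B returns a point y with*

$$\|y-\bar x\|\le\tfrac12\varepsilon^{2q},\qquad f(y)-f^*\le\varepsilon^2.$$

*Proof.* Constants C may depend on f, Ω, a and q, but not on x or ε. We take ε small throughout.

For y ∈ Z we have ‖y − x̄‖ ≤ 2ε^q. By (B1) and qβ > 1,

$$0\le f(y)-f^*\le L(2\varepsilon^q)^\beta\le\varepsilon.\tag{8}$$

This applies to x too, so f(Z) ⊂ J. Hence the routine does not fail, and it returns some yₖ.

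Let P be as in Lemma 6. Since Φ vanishes on the graph of f near (x̄,f*), Taylor's theorem and (8) give |P(y,f(y))| ≤ Cε^d on Z.

Let p be the coefficient vector of P when it is expanded about (x,f(x)). Then

$$\|p\|\le C,\qquad P(y,t)=D^{1/2}\varepsilon^d\langle p,\phi(y,t)\rangle.$$

In particular |⟨p,φᵢ⟩| ≤ C for every i < k. Since k ≤ 3D, inequality (1) shows that

$$t\text{ plausible at }y\quad\Longrightarrow\quad|P(y,t)|\le C\varepsilon^d\tau=C\varepsilon^{q^3/2}.\tag{9}$$

Put δ = μ² and z = x̄ + δʳe. Then z ∈ Ω by convexity. Also ‖z − x̄‖ ≤ Cδ ≤ ½ε^q, so z ∈ Z.

If t ∈ J and t ≥ f* + δ, then δ ≤ t − f* ≤ 2ε. Lemma 6 gives

$$|P(z,t)|\ge\delta^K=\varepsilon^{2Kq^2}.$$

Since q > 4K, this exceeds the bound in (9). So no such t is plausible at z. As f(x) − ε ≤ f* by (8), we conclude that mₖ(z) ≤ f* + μ².

The value f(yₖ) is plausible at yₖ, so f(yₖ) ≤ mₖ(yₖ). Therefore

$$f(y_k)+\mu h(y_k)\le m_k(z)+\mu h(z)\le f^*+\mu h(\bar x)+\mu^2+C\mu^3.$$

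Now (7) and qβ > 4 give

$$\|y_k-\bar x\|\le C\varepsilon^{q^2\beta/2}\le\tfrac12\varepsilon^{2q}.$$

Finally, (B1) gives f(yₖ) − f* ≤ Lε^{2qβ} ≤ ε². ∎

### The algorithm

Use the restart scheme with Step B and σ = 1. The parameter is (q,a,ε₀), where q ≥ 2 is an integer, a ∈ a₀ + ℚⁿ, and ε₀ ∈ {1/2, 1/4, …}.

Fix a dense sequence z₁, z₂, … in Ω. Let uᵢ minimize f among z₁,…,zᵢ. Start run k at a point x₀ that minimizes f + μ₀h among z₁,…,zₖ, where $\mu_0=\varepsilon_0^{q^2}$.

By Lemma 5(a), the set a₀ + ℚⁿ contains a good point for almost every a₀. It does so for every a₀ if X* is convex or subanalytic. Fix such a good point a, then q as in Proposition 7, and then a sufficiently small ε₀.

By density and continuity, for large k the point x₀ satisfies the hypothesis of (7) with μ = μ₀. Hence

$$\|x_0-\bar x\|\le C\varepsilon_0^{q^2\beta/2}\le\tfrac12\varepsilon_0^q.$$

Since εⱼ₊₁ = εⱼ², Proposition 7 applies inductively, and the run is valid. Lemma 2 gives T(ε) = O(log log(1/ε)).

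This proves cases 2 and 3 of Theorem B. It also proves the conclusion whenever (B1)–(B2) hold and X* is subanalytic. ∎

In the last run, ‖xⱼ₊₁ − xⱼ‖ ≤ εⱼ^q. So its iterates themselves converge R-quadratically to a minimizer, at a bounded number of evaluations per step.

## 6. Functions covered by Theorem B

**Semianalytic functions (case 1).** Suppose the graph of f is semianalytic. Then X* is subanalytic. The functions f − f* and dist(·,X*) are continuous and subanalytic, and they have the same zeros on the compact set Ω. Łojasiewicz's inequality [BM, Theorem 6.4] bounds each by a constant times a positive power of the other. This is (B1).

In a small ball about (x̄,f*), the graph is a finite union of nonempty sets of the form {ψ = 0, ψ₁ > 0, …, ψₗ > 0}, with all the functions analytic. The graph has empty interior, so none of the functions ψ vanishes identically. Their product is a nonzero analytic function vanishing on the graph. This is (B2), and the proof of Theorem B is complete. ∎

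Case 1 includes every composition H∘c with H continuous semialgebraic and c analytic near Ω. For example, H may be any sum of eigenvalues of a symmetric matrix, the nuclear norm, or the spectral abscissa, which is not Lipschitz.

**Smooth data.** Two further classes satisfy (B2).

- If f is continuous and f(y) ∈ {f₁(y),…,fₘ(y)} with each fᵢ of class C^∞, take Φ(y,t) = ∏ᵢ(t − fᵢ(y)).
- If f is an ordered eigenvalue of a C^∞ symmetric matrix function A(y), take Φ(y,t) = det(tI − A(y)).

In both cases Φ is monic in t, so its Taylor series is nonzero. Also f is Lipschitz on Ω. The only remaining assumption is therefore growth of some finite order, which the algorithm need not know.

## 7. The rate in Theorem B is optimal

The following bound is in the spirit of the classical limits on the order of root-finding methods [BWW].

**Proposition 8.** *For every deterministic method that queries f and f′ on [−1,1], there is an analytic f with 1 ≤ f″ ≤ 3 whose queries satisfy*

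$$f(y_k)-f^*\ge\tfrac16\,10^{-2\cdot4^k}\qquad\text{for all }k\ge1.$$

*Proof.* Put $\delta_k=10^{-4^k}$ and f₀(y) = y². Let yₖ be the query made after the method receives the answers of fₖ₋₁ at y₁,…,yₖ₋₁. Define

$$f_k(y)=f_{k-1}(y)+c_k(y-y_k)\prod_{i<k}(y-y_i)^2,\qquad c_k\in\{0,100^{-k}\}.$$

On the complex disc |y| ≤ 2, the added terms have total size at most $\sum_k100^{-k}3^{2k-1}<1/20$. So the limit f is analytic. By Cauchy's estimates, every fₖ and f have second derivative in [1,3] on [−1,1], and f has an interior minimizer. Terms after the k-th change neither the value nor the derivative at yₖ. Hence the yₖ are the queries made on f.

We choose cₖ inductively so that |fₖ′(yₖ)| ≥ δₖ. If |fₖ₋₁′(yₖ)| ≥ δₖ, take cₖ = 0. Otherwise, for each i < k,

$$|y_k-y_i|\ge(\delta_i-\delta_k)/3\ge\delta_i/10.$$

Taking cₖ = 100⁻ᵏ then changes the derivative at yₖ by at least

$$100^{-k}\prod_{i<k}(\delta_i/10)^2=10^{-(4k-2)-2(4^k-4)/3}\ge10\,\delta_k,$$

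because 12k − 11 ≤ 4ᵏ. Thus |f′(yₖ)| ≥ δₖ for all k. Finally, f(y) − f* ≥ f′(y)²/6, since f is convex with f″ ≤ 3 and has an interior minimizer. ∎

## References

- [AIS] Ya. Alber, A. Iusem, M. Solodov. On the projected subgradient method for nonsmooth convex optimization in a Hilbert space. *Math. Program.* 81 (1998).
- [APS] Y. Abbasi-Yadkori, D. Pál, Cs. Szepesvári. Improved algorithms for linear stochastic bandits. NeurIPS 2011.
- [BM] E. Bierstone, P. Milman. Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67 (1988).
- [BWW] R. Brent, S. Winograd, P. Wolfe. Optimal iterative processes for root-finding. *Numer. Math.* 20 (1973).
- [CD] V. Charisopoulos, D. Davis. A superlinearly convergent subgradient method for sharp semismooth problems. arXiv:2201.04611.
- [DJ] D. Davis, L. Jiang. A local nearly linearly convergent first-order method for nonsmooth functions with quadratic growth. arXiv:2205.00064.
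- [DM] L. van den Dries, C. Miller. Geometric categories and o-minimal structures. *Duke Math. J.* 84 (1996).
- [GU1] B. Gebken, M. Ulbrich. Superlinear convergence in nonsmooth optimization via higher-order cutting-plane models. arXiv:2603.23236.
- [GU2] B. Gebken, M. Ulbrich. Enclosing minima in nonsmooth optimization via trust regions of higher-order cutting-plane models. arXiv:2603.23261.
- [LM] C. Lemaréchal, R. Mifflin. Global and superlinear convergence of an algorithm for one-dimensional minimization of convex functions. *Math. Program.* 24 (1982).
- [LPQ] R. Liu, S. Pan, Y. Qian. An inexact q-order regularized proximal Newton method for nonconvex composite optimization. arXiv:2311.06871.
- [LW] A. Lewis, C. Wylie. A simple Newton method for local nonsmooth optimization. arXiv:1907.11742.
- [MPWHL] S. Marx, E. Pauwels, T. Weisser, D. Henrion, J.-B. Lasserre. Semi-algebraic approximation using Christoffel–Darboux kernel. arXiv:1904.01833.
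- [MS1] R. Mifflin, C. Sagastizábal. A VU-algorithm for convex minimization. *Math. Program.* 104 (2005).
- [MS2] R. Mifflin, C. Sagastizábal. A science fiction story in nonsmooth optimization originating at IIASA. *Doc. Math.*, Extra Volume: Optimization Stories (2012), 291–300.
- [NP] Yu. Nesterov, B. Polyak. Cubic regularization of Newton method and its global performance. *Math. Program.* 108 (2006).
- [NY] A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.
- [Sh] A. Shapiro. On a class of nonsmooth composite functions. *Math. Oper. Res.* 28 (2003).
- [YZS] M.-C. Yue, Z. Zhou, A. M.-C. So. On the quadratic convergence of the cubic regularization method under a local error bound condition. *SIAM J. Optim.* 29 (2019).
- [ZS] Z. Zhang, S. Sra. Linearly convergent algorithms for nonsmooth problems with unknown smooth pieces. Preprint, 2025.
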